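\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\qed{\hfill$\square$\smallskip}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\calf{{\cal F}}
\def\calg{{\cal G}}
\def\calk{{\cal K}}
\def\call{{\cal L}}
\def\cals{{\cal S}}
\def\calu{{\cal U}}
\def\bfC{{\bf C}}
\def\eps{\epsilon}

\title{Stochastic equations with delay: a short proof of the joint quadratic
variation formula, with application to BSDEs and parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the segment process of an It\^o equation with delay, with values in a
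space $\bfC$ of continuous functions. Fuhrman, Masiero and Tessitore used Malliavin
calculus to compute the joint quadratic variation of $u(\cdot,X_\cdot)$ and the driving
noise, for $u$ measurable in time and once G\^ateaux differentiable in space.
We give a short proof of their theorem, based on the Girsanov theorem and two $L^2$ estimates.
It needs neither differentiability of the coefficients nor continuity of the gradient of $u$.
We then deduce, with complete proofs, their identification of the process $Z$ in the
associated backward equation and their existence and uniqueness theorem for
semilinear parabolic equations on $\bfC$.
\end{abstract}

\section{Introduction}

This paper deals with the delay equation in $\R^n$
\begin{equation}\label{sdde}
\left\{\begin{array}{l}
dy_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dW_s,\qquad s\in[t,T]\subset[0,T],\\
X_t=x\in\bfC,
\end{array}\right.
\end{equation}
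where $\bfC=C([-r,0];\R^n)$ and $X_s(\theta)=y_{s+\theta}$ for $\theta\in[-r,0]$.
The gradient in $x$ of a real function $u(s,x)$ on $[0,T]\times\bfC$ is an $\R^n$-valued
measure on $[-r,0]$, and we write $\nabla_0u(s,x)$ for its atom at $0$.
Fuhrman, Masiero and Tessitore \cite[Theorem 3.1]{FMT} proved that
\begin{equation}\label{formula}
\langle u(\cdot,X_\cdot),W^i\rangle_{[t,T']}
=\int_t^{T'}\sigma^i(s,X_s)\cdot\nabla_0u(s,X_s)\,ds,
\end{equation}
where $\sigma^i$ is the $i$-th column of $\sigma$. Their paper is built on this formula.
It gives the identity $Z=\nabla_0v\,\sigma$ for a backward stochastic differential
equation (BSDE) coupled with (\ref{sdde}). From this follow existence and uniqueness of mild
solutions of the Hamilton-Jacobi-Bellman equation, optimal feedback laws, and hedging strategies.

The proof in \cite{FMT} first establishes the Malliavin differentiability of $y$, the equation
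for its derivative, and a chain rule on $\bfC$. It then uses the product rule, a Fubini
theorem and the $\mathbb L^{1,2}$ estimate for the Skorohod integral, and treats the
remainders with three families of averaging operators. The Malliavin approach is
adapted to equations with jumps, in a Hilbert state space, in \cite{CDO}.
Formulae like (\ref{formula}) have also been obtained without Malliavin calculus, for
much more general processes but for more regular $u$. Di Girolami and Russo \cite{DGR}
assume Fr\'echet differentiability together with structural conditions on the gradient.
Bouchard, Loeper and Tan \cite{BLT} assume continuity properties of $u$ and of its vertical
derivative, together with a condition on a remainder.
These results do not contain the theorem of \cite{FMT}. There $u$ has no regularity in time and
$\nabla_0u$ may be discontinuous in space (Remark \ref{example}), so that one cannot
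simply freeze the gradient in a Taylor expansion.

Our proof is as follows. The left-hand side of (\ref{formula}) is the limit of the time integrals of
$$
\big(u(s,X_s)-u(s-\eps,X_{s-\eps})\big)\,(W^i_s-W^i_{s-\eps})/\eps .
$$
By orthogonality, this product can be replaced by its conditional expectation given the past
up to time $s-\eps$. By the Girsanov theorem, that expectation measures the first order response
of $u(s,X_s)$ to a drift $\lambda/\eps$ added to $W^i$ on $[s-\eps,s]$. Since the interval is
short, the drift moves $X_s$ by $\lambda\,\sigma^i(s,X_s)$ times a ramp function, up to an
error which is small compared with $\lambda$. We let $\lambda\to0$ first and $\eps\to0$ afterwards.
In this way $u$ is differentiated at the single point $X_s$, along a straight line,
and the solution of (\ref{sdde}) is never differentiated.

Several ingredients have earlier sources. Integration by parts through the Girsanov theorem is due to
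Bismut \cite{Bi}. For its use in identifying $Z$ when the forward equation has additive noise and
values in a Banach space see \cite{Ma,ABM}; shifts of the noise are also applied to BSDEs
in \cite{MPR}. The conditional expectation above is the usual approximation of $Z$ in time
discretization schemes, see \cite{BT}. The ramp function already appears at the end of the proof in
\cite{FMT}, and that proof also relies on the continuity of translations in mean to dispense with time
regularity. Our contribution is the orthogonality argument, which replaces the Skorohod integral, combined with
the finite difference estimate (\ref{ramp}), which replaces the Malliavin derivative.

Section \ref{sec-prelim} fixes the notation and recalls the classical existence theorem for
(\ref{sdde}). Section \ref{sec-main} contains the whole proof of (\ref{formula}).
Sections \ref{sec-fb} and \ref{sec-pde} derive the identification of $Z$ and the theorem on mild
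solutions (Corollary 4.3 and Theorem 6.1 of \cite{FMT}). These two sections follow the known scheme of
\cite{PP2,FT,FMT}, and are written out so that no result of \cite{FMT} has to be assumed.
We do not repeat the applications to control and pricing.

\section{Preliminaries on delay equations}\label{sec-prelim}

\subsection{Notations}

Throughout, $r,T>0$ are fixed and $W$ is a Wiener process in $\R^d$ on a complete probability space
$(\Omega,\calf,\P)$, with augmented natural filtration $(\calf_s)$. We write $\E^s$ for
$\E[\,\cdot\,|\calf_s]$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Conditional expectations
depending on time are taken in a jointly measurable version. The symbol $|\cdot|$ stands for the
Euclidean norm of vectors and matrices, the supremum norm of $\bfC$, or the norm of $\bfC^*$.

As in \cite{FT}, a map $f$ between Banach spaces is of class $\calg^1$ if it is continuous, G\^ateaux
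differentiable, and $x\mapsto\nabla f(x)h$ is continuous for each $h$. A function
$v:[0,T]\times\bfC\to\R$ is of class $\calg^{0,1}$ if it is continuous, G\^ateaux differentiable in $x$, and
$(s,x)\mapsto\nabla_xv(s,x)h$ is continuous for each $h$.

Let $\calu$ be the class of Borel functions $u:[0,T]\times\bfC\to\R$ which are G\^ateaux
differentiable in $x$ at every point and satisfy, for some $C,m\ge0$ and all $s,x$,
\begin{equation}\label{growth}
|u(s,x)|+|\nabla_xu(s,x)|\le C(1+|x|)^m .
\end{equation}
For $u\in\calu$ the mean value theorem gives
\begin{equation}\label{lip}
|u(s,x)-u(s,x')|\le C(1+|x|+|x'|)^m\,|x-x'|.
\end{equation}
We set $\nabla_0u(s,x)=\nabla_xu(s,x)(\{0\})\in\R^n$. The ramp functions
$$
\rho_\eps(\theta)=(1+\theta/\eps)^+,\qquad\theta\le0,
$$
decrease to $1_{\{0\}}$ as $\eps\downarrow0$. By dominated convergence,
\begin{equation}\label{atom}
\lim_{\eps\to0}\nabla_xu(s,x)(\rho_\eps\,a)=a\cdot\nabla_0u(s,x),\qquad a\in\R^n .
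\end{equation}
In particular $\nabla_0u$ is a Borel function, being an iterated limit of difference quotients of $u$.

\subsection{The delay equation}

\begin{hypothesis}\label{hyp1}
The maps $b:[0,T]\times\bfC\to\R^n$ and $\sigma:[0,T]\times\bfC\to\R^{n\times d}$ are Borel, and for
some $L>0$ and all $s,x,x'$,
$$
|b(s,0)|+|\sigma(s,0)|\le L,\qquad
|b(s,x)-b(s,x')|+|\sigma(s,x)-\sigma(s,x')|\le L|x-x'| .
$$
\end{hypothesis}

In Section \ref{sec-main} we use only the following classical facts, which come from Picard iteration
(see \cite[Chapter II]{Mo} and \cite[Chapter IX]{RY}). Under Hypothesis \ref{hyp1}, on any filtered
space carrying a Wiener process $W$, equation (\ref{sdde}) has a unique continuous adapted solution $y$.
The law of the pair $(W,y)$ depends only on $t,x,b,\sigma$. The segment process $X=X^{t,x}$ satisfies
\begin{equation}\label{moments}
\Big\|\sup_{s\in[t,T]}|X_s|\Big\|_p\le C(1+|x|),\qquad 2\le p<\infty,
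\end{equation}
where $C$ depends only on $p,L,T$ and the dimensions.

\section{The joint quadratic variation formula}\label{sec-main}

For real processes $U,V$ and $\eps>0$ put
$$
C^\eps_{[t,T']}(U,V)=\frac1\eps\int_t^{T'}(U_{s+\eps}-U_s)(V_{s+\eps}-V_s)\,ds .
$$
The joint quadratic variation $\langle U,V\rangle_{[t,T']}$ is the limit in probability of this
quantity as $\eps\to0$, when there is one. For continuous semimartingales it exists and equals the increment of the usual
bracket over $[t,T']$, see \cite[Proposition 1.1]{RV}.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp1} and let $u\in\calu$. Then, for all $x\in\bfC$, $0\le t\le T'<T$ and $i=1,\dots,d$,
$$
\lim_{\eps\to0}C^\eps_{[t,T']}\big(u(\cdot,X^{t,x}_\cdot),W^i\big)
=\int_t^{T'}\sigma^i(s,X^{t,x}_s)\cdot\nabla_0u(s,X^{t,x}_s)\,ds\qquad\text{in }L^1(\Omega).
$$
In particular the joint quadratic variation exists and (\ref{formula}) holds.
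\end{theorem}

This contains \cite[Theorem 3.1]{FMT}, which assumes in addition that $b,\sigma$ are continuous and that
$b(s,\cdot)$, $\sigma(s,\cdot)$, $u(s,\cdot)$ are of class $\calg^1$.

\medskip
\noindent{\bf Proof.} Write $X=X^{t,x}$ and
$$
U_s=u(s,X_s),\qquad \Sigma_s=\sigma^i(s,X_s),\qquad \zeta_s=\Sigma_s\cdot\nabla_0u(s,X_s).
$$
By (\ref{growth}) and (\ref{moments}) these adapted processes are bounded in every $L^p(\Omega)$, $p<\infty$.
For $\eps\le1\wedge(8L)^{-2}$ and $s\in[t+\eps,T]$ set
$$
\Delta^\eps_s=\frac{W^i_s-W^i_{s-\eps}}\eps,\qquad
\kappa^\eps_s=\sqrt\eps+\frac1\eps\int_{s-\eps}^s\|\Sigma_\tau-\Sigma_s\|_2\,d\tau .
$$
The numbers $\kappa_s^\eps$ are bounded. They tend to $0$ with $\eps$ for a.e. $s$, by the Lebesgue
differentiation theorem for $L^2(\Omega)$-valued functions (and for every $s$ if $\sigma$ is continuous).
Below, $C$ denotes constants independent of $s$, $\eps$ and $\lambda$.

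\medskip
{\em Step 1: the effect of a drift on $[s-\eps,s]$.}
Fix $s$ and $\eps$. For $0<\lambda\le\eps$ let $y^\lambda$, with segments $X^\lambda$, solve (\ref{sdde})
with $b$ replaced by $b+\frac\lambda\eps1_{[s-\eps,s]}\sigma^i$. Hypothesis \ref{hyp1} holds for this
equation with constant $2L$, so (\ref{moments}) holds for $X^\lambda$ uniformly in $s,\eps,\lambda$.
We claim that
\begin{equation}\label{ramp}
\big\|X^\lambda_s-X_s-\lambda\rho_\eps\Sigma_s\big\|_2\le C\lambda\,\kappa^\eps_s .
\end{equation}
For $\tau\le s$ let $R_\tau=y^\lambda_\tau-y_\tau-\lambda\rho_\eps(\tau-s)\Sigma_s$, and let
$N=\|\sup_{\tau\le s}|R_\tau|\|_2$. This number is finite and dominates the left-hand side of (\ref{ramp}).
By uniqueness, $R_\tau=0$ for $\tau\le s-\eps$. Write
$\delta b_\alpha=b(\alpha,X^\lambda_\alpha)-b(\alpha,X_\alpha)$, and similarly $\delta\sigma_\alpha$.
Subtracting the two equations we get, for $\tau\in[s-\eps,s]$,
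$$
R_\tau=\int_{s-\eps}^\tau\Big(\delta b_\alpha+\frac\lambda\eps\,\delta\sigma^i_\alpha\Big)d\alpha
+\int_{s-\eps}^\tau\delta\sigma_\alpha\,dW_\alpha
+\frac\lambda\eps\int_{s-\eps}^\tau(\Sigma_\alpha-\Sigma_s)\,d\alpha .
$$
Both $\|\delta b_\alpha\|_2$ and $\|\delta\sigma_\alpha\|_2$ are at most $L(N+\lambda\|\Sigma_s\|_2)$ for $\alpha\le s$.
Hence, by Doob's inequality,
$$
N\le(2\eps+2\sqrt\eps)\,L\,(N+\lambda\|\Sigma_s\|_2)+\lambda\kappa^\eps_s .
$$
Since $(2\eps+2\sqrt\eps)L\le4L\sqrt\eps\le1/2$, we obtain
$N\le8L\sqrt\eps\,\lambda\|\Sigma_s\|_2+2\lambda\kappa_s^\eps$, which proves (\ref{ramp}).

\medskip
{\em Step 2: the limit of $A^\eps_s:=\E^{s-\eps}[U_s\Delta^\eps_s]$.}
Let $M^\lambda=\exp(\lambda\Delta^\eps_s-\lambda^2/(2\eps))$, and let $\widetilde W$ be obtained from $W$ by
subtracting the drift $\frac\lambda\eps1_{[s-\eps,s]}$ from its $i$-th component. By the Girsanov theorem,
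$\widetilde W$ is a Wiener process under $M^\lambda\,d\P$, and $y$ solves the equation of Step 1 driven by
$\widetilde W$. So $(\widetilde W,y)$ has under $M^\lambda\,d\P$ the law that $(W,y^\lambda)$ has under $\P$.
As $\widetilde W=W$ up to time $s-\eps$, this gives
$$
\E^{s-\eps}[M^\lambda U_s]=\E^{s-\eps}[u(s,X^\lambda_s)].
$$
By (\ref{lip}), (\ref{ramp}) and the Cauchy-Schwarz inequality, $u(s,X^\lambda_s)$ differs from
$u(s,X_s+\lambda\rho_\eps\Sigma_s)$ by at most $C\lambda\kappa_s^\eps$ in $L^1(\Omega)$. Therefore
$$
\left\|\,\E^{s-\eps}\left[U_s\,\frac{M^\lambda-1}\lambda
-\frac{u(s,X_s+\lambda\rho_\eps\Sigma_s)-u(s,X_s)}\lambda\right]\right\|_1\le C\kappa^\eps_s .
$$
Let $\lambda\to0$ with $\eps$ fixed. The first quotient tends to the Gaussian variable $\Delta_s^\eps$ in $L^2(\Omega)$.
The second tends to $\nabla_xu(s,X_s)(\rho_\eps\Sigma_s)$ pointwise, and also in $L^1(\Omega)$, because it is dominated by virtue of
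(\ref{lip}). It follows that
$$
\|A^\eps_s-\zeta_s\|_1\le C\kappa^\eps_s+\|\nabla_xu(s,X_s)(\rho_\eps\Sigma_s)-\zeta_s\|_1
+\|\E^{s-\eps}\zeta_s-\zeta_s\|_1 .
$$
The three terms are bounded uniformly in $s,\eps$ and tend to $0$ with $\eps$ for a.e. $s$.
For the second term use (\ref{atom}) and dominated convergence. For the third use martingale convergence and $\calf_{s-}=\calf_s$.
By bounded convergence,
\begin{equation}\label{mean}
\int_{t+\eps}^{T'+\eps}A^\eps_s\,ds\to\int_t^{T'}\zeta_s\,ds\qquad\text{in }L^1(\Omega).
\end{equation}

\medskip
{\em Step 3: orthogonality.}
Assume also $\eps\le T-T'$, and put $I=[t+\eps,T'+\eps]$ and $\xi_s=(U_s-U_{s-\eps})\Delta^\eps_s$. Then
$C^\eps_{[t,T']}(U,W^i)=\int_I\xi_s\,ds$. The variable $\xi_s$ is $\calf_s$-measurable and
$\E^{s-\eps}\xi_s=A^\eps_s$. Hence $\xi_s-A_s^\eps$ and $\xi_{s'}-A_{s'}^\eps$ are orthogonal in $L^2(\Omega)$ when
$|s-s'|\ge\eps$, and in any case their inner product is at most $(\|\xi_s\|_2^2+\|\xi_{s'}\|_2^2)/2$.
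Since $\|\Delta_s^\eps\|_4^2=\sqrt3/\eps$,
$$
\Big\|\int_I(\xi_s-A^\eps_s)\,ds\Big\|_2^2\le2\eps\int_I\|\xi_s\|_2^2\,ds
\le2\sqrt3\int_I\|U_s-U_{s-\eps}\|_4^2\,ds .
$$
The last integral tends to $0$, because translations are continuous in $L^2(\R;L^4(\Omega))$
(extend $U$ by zero outside $[t,T]$). Together with (\ref{mean}), this proves the theorem.
\qed

\begin{corollary}\label{ito}
Assume Hypothesis \ref{hyp1} and let $u\in\calu$. Let $dY_s=f_s\,ds+Z_s\,dW_s$ be an It\^o process such that
$Y_s=u(s,X^{t,x}_s)$ a.s., for each $s\in[t,T]$. Then
$Z_s=\nabla_0u(s,X^{t,x}_s)\,\sigma(s,X^{t,x}_s)$ a.e. on $\Omega\times[t,T]$.
\end{corollary}

\noindent{\bf Proof.} With the notation of the previous proof,
$C^\eps_{[t,T']}(Y,W^i)=C^\eps_{[t,T']}(U,W^i)$ a.s., by Fubini's theorem. Passing to the limit we get, a.s.,
$\int_t^{T'}Z^i_s\,ds=\int_t^{T'}\zeta_s\,ds$ for all rational $T'\in(t,T)$.
\qed

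\begin{remark}\label{example}{\em
Even under the assumptions of \cite{FMT}, $\nabla_0u$ need not be continuous. Let $n=1$, take
$\chi\in C^1(\R)$ with support in $(1,2)$ and $\chi(3/2)=1$, and set
$$
u(x)=\sum_{k\ge1}4^{-k}\chi\big(2^kx(-r)\big)\,\sin\big(4^k[x(0)-x(-r/k)]\big).
$$
For each $x$, at most one index $k$ satisfies $2^kx(-r)\in(1,2)$. Thus $|u(x)|\le Cx(-r)^2$, and $\nabla u(x)=0$ if there is no
such index. Otherwise $|\nabla u(x)h|\le C(2^{-k}|h|+|h(0)-h(-r/k)|)$, which tends to $0$ as $x(-r)\to0$.
So $u$ is of class $\calg^1$ and satisfies (\ref{growth}). However, $\nabla_0u=1$ at the constant functions
$3\cdot2^{-k-1}$, while $\nabla_0u(0)=0$.}
\end{remark}

\section{Application to the forward-backward system}\label{sec-fb}

We put $X^{t,x}_s=x$ for $s<t$ and couple (\ref{sdde}) with the BSDE
\begin{equation}\label{bsde}
dY_s=\psi(s,X^{t,x}_s,Y_s,Z_s)\,ds+Z_s\,dW_s,\quad s\in[0,T],\qquad Y_T=\phi(X^{t,x}_T).
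\end{equation}

\begin{hypothesis}\label{hyp2}
\begin{enumerate}
\item The maps $b,\sigma$ are continuous, and $b(s,\cdot),\sigma(s,\cdot)$ are of class $\calg^1$ for each $s$.
\item The function $\psi:[0,T]\times\bfC\times\R\times\R^d\to\R$ is Borel, Lipschitz in $(y,z)$ uniformly in $(s,x)$,
and $\int_0^T|\psi(s,0,0,0)|\,ds<\infty$.
\item The functions $\phi:\bfC\to\R$ and $\psi(s,\cdot,\cdot,\cdot)$ are of class $\calg^1$, and for some $K,m\ge0$
$$
|\nabla\phi(x)|\le K(1+|x|)^m,\qquad|\nabla_x\psi(s,x,y,z)|\le K(1+|x|+|y|)^m(1+|z|).
$$
\end{enumerate}
\end{hypothesis}

Hypotheses \ref{hyp1} and \ref{hyp2} together are the assumptions of \cite{FMT}. The integrability of
$\psi(\cdot,0,0,0)$ is tacit there; it is needed for (\ref{bsde}) to make sense.

We recall two standard estimates. For $2\le p<\infty$ let
$$
\|X\|_{\cals^p}=\Big\|\sup_{s\le T}|X_s|\Big\|_p,\qquad
\|(Y,Z)\|_{\calk^p}=\|Y\|_{\cals^p}+\Big\|\Big(\int_0^T|Z_s|^2ds\Big)^{1/2}\Big\|_p .
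$$
First, (\ref{sdde}) is still uniquely solvable, with the bound (\ref{moments}) in terms of $\|x\|_p$, when $x$ is
$\calf_t$-measurable and the coefficients are progressively measurable random maps with the bounds of Hypothesis
\ref{hyp1}. If we redefine the coefficients to be zero before time $t$, the equation reads
$$
X_s(\theta)=H_s(\theta)+\int_0^{(s+\theta)^+}\!\!\big[b(\tau,X_\tau)\,d\tau+\sigma(\tau,X_\tau)\,dW_\tau\big],
\qquad H_s(\theta)=x\big((\theta+(s-t)^+)\wedge0\big).
$$
For two such equations, the Burkholder-Davis-Gundy and Gronwall inequalities give
\begin{equation}\label{F}
\|X'-X\|^p_{\cals^p}\le C\|H'-H\|^p_{\cals^p}
+C\,\E\int_0^T\big(|b'-b|+|\sigma'-\sigma|\big)^p(s,X_s)\,ds .
\end{equation}
Second, let $f(s,y,z)$ be a progressively measurable generator, uniformly Lipschitz in $(y,z)$, and let $\eta$ be
$\calf_T$-measurable. The equation $dY_s=f(s,Y_s,Z_s)\,ds+Z_s\,dW_s$, $Y_T=\eta$, has a unique solution of finite
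$\calk^p$ norm, and
\begin{equation}\label{B}
\|(Y,Z)\|_{\calk^p}\le C\|\eta\|_p+C\Big\|\int_0^T|f(s,0,0)|\,ds\Big\|_p,
\end{equation}
provided the right-hand side is finite; see \cite{PP1} and \cite[Sections 3 and 4]{BDHPS}.
The constants depend only on $p$, $T$, the dimensions and the Lipschitz constants. Applied to the difference of two
solutions, (\ref{B}) bounds $\|(Y'-Y,Z'-Z)\|_{\calk^p}$ by the same expression, with $\eta'-\eta$ in place of $\eta$ and
$(f'-f)(s,Y_s,Z_s)$ in place of $f(s,0,0)$.

In particular the system (\ref{sdde}), (\ref{bsde}) has a unique solution
$\Theta^{t,x}=(X^{t,x},Y^{t,x},Z^{t,x})$, and $\|(Y^{t,x},Z^{t,x})\|_{\calk^p}\le C(1+|x|)^{m+1}$.
On $[t,T]$ the system can be solved in the filtration generated by the increments of $W$ after $t$, so
$$
v(t,x):=Y^{t,x}_t
$$
is deterministic.

\begin{proposition}\label{regularity}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, $v\in\calg^{0,1}\cap\calu$. Moreover, for all $t,x$ we have, a.s.,
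$Y^{t,x}_s=v(s,X^{t,x}_s)$ for every $s\in[t,T]$.
\end{proposition}

\noindent{\bf Proof.} Unless otherwise stated, convergence of triples is meant in $\cals^p\times\calk^p$ for every $p$.

{\em Continuity.} Elements of $\bfC$ are uniformly continuous, so $H$ depends continuously on $(t,x)$. By (\ref{F}),
so does $X^{t,x}$. We also have
$$
|\psi(s,x',y,z)-\psi(s,x,y,z)|\le K(1+|x|+|x'|+|y|)^m(1+|z|)\,|x'-x|,
$$
and a similar bound for $\phi$. Then (\ref{B}) and H\"older's inequality show that $(t,x)\mapsto\Theta^{t,x}$ is continuous.
Since $Y$ has continuous paths, $v(t,x)=\E Y^{t,x}_t$ is continuous. It has polynomial growth by the bound above.

{\em The identity for $Y$.} Fix $s\ge t$. Choose $\calf_s$-measurable variables $x_k$, each with finitely many values in
$\bfC$, which converge to $X_s^{t,x}$ in every $L^p$. Pasting the solutions started at time $s$ from these values, we
obtain the solution on $[s,T]$ started from $x_k$. Its $Y$ component at time $s$ is $v(s,x_k)$. By the same estimates on
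$[s,T]$, this converges to $Y_s^{t,x}$. Hence $Y_s^{t,x}=v(s,X_s^{t,x})$ a.s., and both sides are continuous in $s$.

{\em Differentiability.} Fix $h\in\bfC$ and let $\pi=(t,x,\lambda)\in[0,T]\times\bfC\times\R$. Regard each
$f\in\{b,\sigma,\psi,\phi\}$ as a function of $s$ and $\Theta=(x,y,z)$, and define the random linear maps
$$
f^\pi_s=\int_0^1\nabla_\Theta f\big(s,(1-a)\Theta^{t,x}_s+a\,\Theta^{t,x+\lambda h}_s\big)\,da .
$$
Let $\dot\Theta^\pi=(\dot X^\pi,\dot Y^\pi,\dot Z^\pi)$ solve the linear system
$$
\left\{\begin{array}{lll}
d\dot y_s=b^\pi_s\dot X_s\,ds+\sigma^\pi_s\dot X_s\,dW_s,&s\in[t,T],\quad&\dot X_s=h\ \text{ for }s\le t,\\[2pt]
d\dot Y_s=\psi^\pi_s\dot\Theta_s\,ds+\dot Z_s\,dW_s,&s\in[0,T],&\dot Y_T=\phi^\pi_T\dot X_T,
\end{array}\right.
$$
where $\dot X_s=\dot y_{s+\cdot}$ for $s\ge t$, and set $Q(\pi)=\E\dot Y^\pi_t$. For $\lambda\ne0$, uniqueness gives
$\dot\Theta^\pi=(\Theta^{t,x+\lambda h}-\Theta^{t,x})/\lambda$, so that $Q(\pi)=(v(t,x+\lambda h)-v(t,x))/\lambda$.
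For $\lambda=0$ the coefficients do not depend on $h$. Thus $Q(t,x,0)$ is linear in $h$, and (\ref{F}), (\ref{B}) yield
$|Q(t,x,0)|\le C(1+|x|)^{(m+1)^2}|h|$. All the remaining assertions therefore follow, with
$\nabla_xv(t,x)h=Q(t,x,0)$, once we show that $\pi\mapsto\dot\Theta^\pi$ is continuous.

Let $\pi_k\to\pi$; it suffices to prove convergence along a subsequence. We may then assume that
$\Theta^{t_k,x_k}$ and $\Theta^{t_k,x_k+\lambda_kh}$ converge a.e. on $\Omega\times[0,T]$, and that their $X$ components converge
uniformly in time, a.s. By the $\calg^1$ property and the bounds on the gradients, $f_s^{\pi_k}\to f_s^\pi$ strongly for
a.e. $(\omega,s)$, and $\phi_T^{\pi_k}\to\phi_T^\pi$ strongly a.s. The maps $b^{\pi_k}_s,\sigma^{\pi_k}_s$ have norm at most $L$, so
(\ref{F}) and dominated convergence give $\dot X^{\pi_k}\to\dot X^\pi$ in every $\cals^p$.
To apply (\ref{B}) we have to consider
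$$
\eta_k=\phi_T^{\pi_k}\dot X_T^{\pi_k}-\phi_T^\pi\dot X_T^\pi,\qquad
g_k(s)=\psi_s^{\pi_k}(\dot X_s^{\pi_k},\dot Y^\pi_s,\dot Z^\pi_s)-\psi^\pi_s\dot\Theta^\pi_s .
$$
Both tend to $0$ in measure. By Hypothesis \ref{hyp2} they are bounded in $L^p(\Omega)$ and in
$L^p(\Omega;L^2(0,T))$ respectively, for every $p$. By uniform integrability, $\eta_k$ and $\int_0^T|g_k(s)|\,ds$ tend to $0$ in every
$L^p(\Omega)$. Hence $\dot\Theta^{\pi_k}\to\dot\Theta^\pi$.
\qed

Corollary \ref{ito} now applies with $u=v$ and gives the following.

\begin{corollary}\label{Z}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, for all $t\in[0,T]$ and $x\in\bfC$,
$$
Z^{t,x}_s=\nabla_0v(s,X^{t,x}_s)\,\sigma(s,X^{t,x}_s)\qquad\text{a.e. on }\Omega\times[t,T].
$$
\end{corollary}

\section{Application to parabolic equations}\label{sec-pde}

Let $P_{t,s}[f](x)=\E f(X^{t,x}_s)$ for Borel functions $f$ of polynomial growth. The Markov property
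\cite[Chapter III]{Mo} states that $\E^sf(X^{t,x}_\tau)=P_{s,\tau}[f](X^{t,x}_s)$ for $t\le s\le\tau\le T$.
Writing formally $\call_t$ for the generator, we consider
\begin{equation}\label{pde}
\left\{\begin{array}{l}
\partial_tv(t,x)+\call_tv(t,x)=\psi\big(t,x,v(t,x),\nabla_0v(t,x)\,\sigma(t,x)\big),\\[2pt]
v(T,x)=\phi(x),\qquad t\in[0,T],\ x\in\bfC .
\end{array}\right.
\end{equation}
For $w\in\calu$ put $F^w(s,x)=\psi(s,x,w(s,x),\nabla_0w(s,x)\,\sigma(s,x))$. This function is Borel, and
$|F^w(s,x)|\le|\psi(s,0,0,0)|+C(1+|x|)^q$ for some $C,q$.

\begin{definition}
A mild solution of (\ref{pde}) is a function $w\in\calg^{0,1}\cap\calu$ such that
\begin{equation}\label{mild}
w(t,x)=P_{t,T}[\phi](x)-\int_t^TP_{t,s}[F^w(s,\cdot)](x)\,ds,\qquad t\in[0,T],\ x\in\bfC .
\end{equation}
\end{definition}

\begin{theorem}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, the function $v(t,x)=Y_t^{t,x}$ is the unique mild solution of (\ref{pde}).
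It is even the only element of $\calu$ that satisfies (\ref{mild}).
\end{theorem}

\noindent{\bf Proof.} By Proposition \ref{regularity} and Corollary \ref{Z}, $v$ has the required regularity and
$\psi(s,\Theta^{t,x}_s)=F^v(s,X^{t,x}_s)$ a.e. on $\Omega\times[t,T]$. Integrating (\ref{bsde}) over $[t,T]$ and taking expectations gives (\ref{mild}).

Conversely, let $w\in\calu$ satisfy (\ref{mild}), fix $t,x$ and write $X=X^{t,x}$. Let $(Y',Z')$ solve
$$
dY'_s=F^w(s,X_s)\,ds+Z'_s\,dW_s,\quad s\in[t,T],\qquad Y'_T=\phi(X_T).
$$
By the Markov property and (\ref{mild}), for each $s\in[t,T]$ we have, a.s.,
$$
Y'_s=\E^s\Big[\phi(X_T)-\int_s^TF^w(\tau,X_\tau)\,d\tau\Big]=w(s,X_s).
$$
Corollary \ref{ito} gives $Z'_s=\nabla_0w(s,X_s)\,\sigma(s,X_s)$, so $F^w(s,X_s)=\psi(s,X_s,Y'_s,Z'_s)$ a.e.
Thus $(Y',Z')$ solves (\ref{bsde}) on $[t,T]$, and by uniqueness $w(t,x)=Y'_t=Y^{t,x}_t=v(t,x)$.
\qed

\end{document}
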